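\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{AlphTheorem}{Theorem}
\renewcommand{\theAlphTheorem}{\Alph{AlphTheorem}}
\newtheorem{AlphCorollary}[AlphTheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{situation}[equation]{Situation}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\sys}{\ensuremath{(\star)}}
\newcommand{\starsys}{\ensuremath{(\ast)}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cl}{cl}

\title{On the size of subsets of \texorpdfstring{$\F_q^n$}{Fqn} avoiding generic solutions\\
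to tame and star-shaped linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A balanced system of $m$ linear equations in $k$ variables over $\F_q$ is called temperate if
subsets of $\F_q^n$ without a generic solution have exponentially small density. Van Dobben de Bruyn
and Gijswijt established this property for a class of systems with repeated columns. Gijswijt
extended it to all tame systems, in which any $m'\ge1$ independent implied equations use at least
$2m'+1$ variables.

We extend it to a larger class, defined by a weighted count of the variables. This class contains
systems with $k=2m-1$ for which the slice rank condition $k\geq 2m+1$ also fails in every non-trivial
degeneration. For tame systems we prove two further results. First, a generic solution is forced at
the exponential rate that the slice rank method gives for non-trivial solutions of $m$ equations in
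$2m+1$ variables. Second, the arithmetic removal lemma holds with polynomial bounds for every tame
system. Fox, Lov\'asz and Sauermann had shown this for a single equation.
\end{abstract}

\section{Introduction}
\subsection{Background and prior results}

Let $q=p^s$ with $p$ prime. Building on work of Croot, Lev and Pach \cite{CLP}, Ellenberg and
Gijswijt \cite{EG} showed that for odd $q$, a subset of $\F_q^n$ without three-term progressions has
exponentially small density. It is open whether the same is true for every other affine pattern
\cite{Gij,FY26}. A pattern is described by a system
\[ a_{i1}x_1+\cdots+a_{ik}x_k=0\qquad(i\in[m]) \tag*{\sys} \]
in variables $x_j\in\F_q^n$, where $A=(a_{ij})\in\F_q^{m\times k}$ has rank $m$. We abbreviate it to
$Ax=0$, and call it \emph{balanced} if each row of $A$ sums to zero. The following terminology is
taken from \cite{DG}.

\begin{definition}
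Let \sys{} be balanced. A solution is \emph{non-trivial} if its entries are not all equal, and
\emph{generic} if the only balanced equations it satisfies are those in the row space of $A$. The
system is \emph{temperate} if, for some $\gamma<q$, all sets $S\subseteq\F_q^n$ without a generic
solution have size $O(\gamma^n)$.
\end{definition}

Throughout, implied constants may depend on $q$, on the system and on other fixed parameters, but
not on $n$ or on the sets involved. For $0\le\rho\le\frac12$, put
\[ \gamma_p(\rho):=\inf_{0<z\le1}\frac{1+z+\cdots+z^{p-1}}{z^{\rho(p-1)}},\qquad
   \Gamma_q(\rho):=\gamma_p(\rho)^s . \]
The function $\gamma_p$ is continuous and increases strictly from $1$ to $p$. The slice rank method,
carried out over the prime field, gives the following bound.

\begin{theorem}[{\cite{TS}; see also \cite[Theorem 1.1]{Sau}}]\label{thm:slice}
If \sys{} is balanced and $k\ge2m+1$, then sets $S\subseteq\F_q^n$ without a non-trivial solution
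have size $O(\Gamma_q(m/k)^n)$.
\end{theorem}

For $k\le 2m$ the method gives no saving. For four-term progressions, where $(m,k)=(2,4)$, Karingula
and Lovett \cite{KL} showed that every tensor whose support is the solution set has full slice rank.

Solutions with distinct entries were obtained by Mimura and Tokushige for particular systems, such as
a star of three-term progressions through a common point \cite{MT}. Sauermann \cite{Sau} obtained
them when $k\geq 3m$ and all $m\times m$ minors of $A$ are non-zero. For generic solutions, van
Dobben de Bruyn and Gijswijt proved the following.

\begin{theorem}[{\cite[Theorem B]{DG}}]\label{thm:DG}
Let \sys{} be balanced and irreducible, without zero columns. Suppose that the columns of $A$ fall
into $\ell$ classes of proportional columns, at most one of which is a singleton. If $\ell=m+1$, or
if each class sums to zero, then \sys{} is temperate.
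\end{theorem}

The strongest general criterion that we know of is due to Gijswijt. Call $A$ \emph{tame} if any
$m'\geq1$ independent equations in its row space together use at least $2m'+1$ variables.

\begin{theorem}[{\cite[Theorem A]{Gij}}]\label{thm:Gij}
Every tame balanced system is temperate.
\end{theorem}

Some non-tame systems can be reached from tame ones by taking products of point configurations and
passing to subsets; see Frederickson and Yepremyan \cite{FY25}. In particular, all balanced systems
over $\F_2$ and $\F_3$ are temperate \cite{BQ,FP,Gij}, because a whole affine line over these fields
is tame.

A closely related problem concerns the arithmetic removal lemma, proved for arbitrary systems by
Kr\'al', Serra and Vena \cite{KSV} and by Shapira \cite{Sha}. These proofs use hypergraph removal and
give very weak bounds. For a single equation in $\F_p^n$, polynomial bounds were obtained by Fox and
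Lov\'asz \cite{FL} (three variables) and by Fox, Lov\'asz and Sauermann \cite{FLS} (any number of
variables).

\subsection{Main results of this paper}

Our first result enlarges the class of systems in Theorems \ref{thm:DG} and \ref{thm:Gij}. It uses a
weighted form of tameness.

\begin{definition}
Let $w\in(0,\frac12]^t$, and write $w(X)=\sum_{j\in X}w_j$. A matrix $B\in\F_q^{u\times t}$ of rank
$u$ is \emph{$w$-tame} if any $u'\ge1$ independent equations in its row space together use a set $X$
of variables with $w(X)>u'$.
\end{definition}

Ordinary tameness is the case $w=(\frac12,\ldots,\frac12)$. Define $\theta_p\in(0,\frac12)$ by
\[ \gamma_p(\theta_p)=\sqrt p . \]
For instance, $\theta_2\approx0.110$ and $\theta_3\approx0.104$.

\begin{situation}\label{sit:star}
Let $t\ge1$ and $H\subseteq[t]$, and let $\lambda_j\in\F_q\setminus\{0,1\}$ for $j\in H$. Put
$w_j=\theta_p$ for $j\in H$ and $w_j=\frac12$ for $j\notin H$. Let $B=(b_{ij})\in\F_q^{u\times t}$ be
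$w$-tame, but not necessarily balanced. Consider the balanced system
\[ \begin{cases}
   \ \sum_{j=1}^t b_{ij}(x_j-x_0)=0 & (i\in[u]),\\[1ex]
   \ y_j-x_0=\lambda_j(x_j-x_0) & (j\in H),
   \end{cases} \tag*{\starsys} \]
which has $m=u+|H|$ independent equations and $k=1+t+|H|$ variables.
\end{situation}

A solution of \starsys{} is a star with centre $x_0$ and $t$ spokes. Each spoke in $H$ carries a third
collinear point, and $B$ prescribes the linear relations between the spokes.

\begin{AlphTheorem}\label{thm:A}
In Situation \ref{sit:star}, the system \starsys{} is temperate.
\end{AlphTheorem}

If $H=\varnothing$ and $B$ is balanced, then $x_0$ drops out and we recover Theorem \ref{thm:Gij}. At
the other extreme, take $H=[t]$. For $u=0$ this gives $k=2m+1$, so tameness leaves no room for even
one more equation. Theorem \ref{thm:A} allows a number of further equations proportional to $t$.

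For tame systems, we obtain an explicit base in the exponential bound.

\begin{AlphTheorem}\label{thm:B}
Let \sys{} be a tame balanced system of $m\geq1$ equations. Then sets $S\subseteq\F_q^n$ without a
generic solution have size $O\bigl(\Gamma_q(\frac m{2m+1})^n\bigr)$.
\end{AlphTheorem}

For $k=2m+1$ this is the bound of Theorem \ref{thm:slice}, so the step from non-trivial to generic
solutions costs only a constant factor. By contrast, the proof in \cite{Gij} raises the dimension of
a solution in stages and loses in the exponent at each stage.

The same argument gives a polynomial removal lemma. Here the system need not be balanced or
homogeneous.

\begin{AlphTheorem}\label{thm:C}
Let $A\in\F_q^{m\times k}$ be tame, with $m\ge1$, and put
$\kappa=(k-m)/\bigl(1-\log_q\Gamma_q(\frac m{2m+1})\bigr)$. There is a constant $\alpha>0$ such that
the following holds for all $n$, all $z\in(\F_q^n)^m$, all $S_1,\ldots,S_k\subseteq\F_q^n$ and all
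$\varepsilon\in(0,1]$. If $S_1\times\cdots\times S_k$ contains fewer than
$\alpha\varepsilon^\kappa q^{(k-m)n}$ solutions of $Ax=z$, then all of them can be destroyed by
deleting at most $\varepsilon q^n$ elements from each $S_j$.
\end{AlphTheorem}

Finally, the following special case of Theorem \ref{thm:A} separates it from the earlier results.

\begin{AlphCorollary}\label{cor:D}
Let $t>1/\theta_p$ and $\lambda_1,\ldots,\lambda_t\in\F_q\setminus\{0,1\}$. Then the system
\begin{equation}\label{eq:closed}
 x_1+\cdots+x_t=t\,x_0,\qquad y_j-x_0=\lambda_j(x_j-x_0)\quad(j\in[t]),
\end{equation}
which has $m=t+1$ equations and $k=2m-1$ variables, is temperate. If moreover
$\lambda_i\notin\{\lambda_j,\lambda_j^{-1}\}$ for all $i\ne j$, then every non-trivial solution of
\eqref{eq:closed} has at least $2r+2$ distinct entries, where $r$ is the dimension of its affine hull.
\end{AlphCorollary}

Suitable $t$ and $\lambda_j$ exist for every sufficiently large prime power $q$. One can take $t=10$
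whenever $q\geq27$ is a power of $2$ or $3$. The second assertion implies that Theorem
\ref{thm:slice} applies to no non-trivial degeneration of \eqref{eq:closed}, and that this
configuration lies in no product of tame configurations (Remark \ref{rem:new}). To our knowledge, an
exponential bound is new here even for non-trivial solutions. We do not settle the case of four-term
progressions.

\subsection{Overview of the main ideas and organization of this paper}

\paragraph{Main ideas.}
The first ingredient is a cleaning step. Call a set \emph{robust} if it has many disjoint subsets,
each of which determines the values of low-degree polynomials on the whole set. Any set becomes
robust after deleting an exponentially small fraction of the ambient space. In robust sets,
\emph{every} degenerate solution can be improved to one of higher rank (Proposition
\ref{prop:increment}), so we do not need a large supply of solutions to start from.

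The second ingredient is Lemma \ref{lem:pinned}. For all but few $a\in S$, it says that no low-degree
polynomial separates $0$ from the other vectors $d$ with $a+d,a+\lambda d\in S$. The polynomial may
depend on $a$ in an arbitrary way. We can therefore fix the centre of a star and still gain weight
$\theta_p$ from each three-point spoke. In the usual degree count such a spoke, which adds two
variables and one equation, contributes nothing.

Several other ideas are borrowed. The use of matroid union to find two disjoint sets of variables
that each determine a degenerate solution, and the comparison of matrix ranks across this split, are
due to Gijswijt \cite{Gij}; see also \cite{KL}. The induction on rank in \S\ref{sec:A} follows
\cite{Gij} as well, with subspace sampling as in \cite{FL,Sau}. Summing against functions orthogonal
to low-degree polynomials is the dual form of the slice rank method \cite{TS,Pet}. The proof of Lemma
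\ref{lem:pinned} adapts the dimension count of \cite{EG}. Conlon, Fox and Pham \cite{CFP} treat
progressions subject to one fixed low-degree polynomial constraint, for which they can allow a larger
degree than we do.

\paragraph{The constants.}
Taking $z=1/9$ and $z=0.18$ in the definition of $\gamma_p$ gives $\gamma_2(\frac1{10})<\sqrt2$ and
$\gamma_3(\frac1{10})<\sqrt3$, so $\theta_2,\theta_3>\frac1{10}$. In general, taking
$\mu=(p-1)\theta_p$ and $z=\mu/(1+\mu)$ gives $\sqrt p\le e(1+\mu)$. Hence $1/\theta_p$ is at most an
absolute constant times $\sqrt p$.

By Hoeffding's lemma, $\gamma_p(\rho)\le p\exp(-2(\frac12-\rho)^2)$. In Theorems \ref{thm:B} and
\ref{thm:C} we therefore have
\[ \Gamma_q\Bigl(\frac m{2m+1}\Bigr)\le q\exp\Bigl(-\frac{s}{2(2m+1)^2}\Bigr),\qquad
   \kappa\le2(k-m)(2m+1)^2\ln p . \]
Better constants are known for special systems, such as those with $\ell=m+1\geq3$ in \cite{DG}, the
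symmetric equations in \cite{FY26}, and removal for one equation in \cite{FL,FLS}. We have not
optimized the base in Theorem \ref{thm:A}.

\paragraph{Organization of the paper.}
Robust sets are introduced in \S\ref{sec:robust} and used in \S\ref{sec:increment} to raise the rank
of a solution. Theorem \ref{thm:A} is proved in \S\ref{sec:A}. Theorems \ref{thm:B} and \ref{thm:C}
are proved in \S\ref{sec:BC}, which does not depend on \S\ref{sec:A}. Corollary \ref{cor:D} and
further examples are in \S\ref{sec:examples}.

\section{Preliminaries on robust sets}\label{sec:robust}

Write $V=\F_q^n$, and fix a basis of $\F_q$ over $\F_p$. A function $P:V^l\to\F_p$ has a unique
expression as a polynomial in the $lsn$ coordinates over $\F_p$ with all exponents at most $p-1$. By
the \emph{degree} of $P$ we always mean the total degree of this polynomial \emph{divided by
$s(p-1)$}. Degree is invariant under invertible affine changes of variables. With this normalization,
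the indicator function of the solution set of $c$ scalar affine equations over $\F_q$ has degree at
most $c$.

Let $M(D)$ be the number of monomials on $V$ of degree at most $D$. Replacing each exponent $i$ by
$p-1-i$ shows that $M(D)$ also counts the monomials of degree at least $n-D$. For $0<z\le1$ we have
$M(D)\le z^{-Ds(p-1)}(1+z+\cdots+z^{p-1})^{sn}$. If $0<\rho<\frac12$, then the infimum defining
$\gamma_p(\rho)$ is attained, and so for fixed $c\geq0$,
\begin{equation}\label{eq:monomials}
 M(\rho n+c)=O(\Gamma_q(\rho)^n),\qquad\text{where }\Gamma_q(\rho)<q .
\end{equation}

\begin{lemma}[\cite{CLP}]\label{lem:CLP}
If $P:V^2\to\F_p$ has degree at most $2D$, then the matrix $(P(y,z))_{y,z\in V}$ has rank at most
$2M(D)$.
\end{lemma}
\begin{proof}
Each monomial of $P$ has degree at most $D$ in $y$ or in $z$. Grouping the monomials by this factor
writes $P$ as a sum of at most $2M(D)$ products $g(y)h(z)$.
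\end{proof}

We need two standard results on matroids, due to Edmonds and Nash-Williams.

\begin{theorem}[{see \cite[\S42.1]{Sch}}]\label{thm:matroid}
Consider a matroid with ground set $U$ and rank function $r$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The largest size of a union of two independent sets is
      $\min_{X\subseteq U}(|U\setminus X|+2r(X))$.
\item There are $K$ pairwise disjoint bases if and only if $|U\setminus X|\ge K(r(U)-r(X))$ for all
      $X\subseteq U$.
\end{enumerate}
\end{theorem}

Let $D\ge0$. Each $x\in V$ defines an evaluation functional on the space of functions $V\to\F_p$ of
degree at most $D$. These functionals form a linear matroid on $V$ of rank $M(D)$. We denote its rank
function by $r_D$ and its closure operator by $\cl_D$. Thus $x\in\cl_D(T)$ if and only if every
function of degree at most $D$ that vanishes on $T$ also vanishes at $x$. This is the finite degree
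closure studied by Nie and Wang \cite{NW}.

\begin{definition}
Let $T\subseteq V$.
\begin{enumerate}[label=(\alph*)]
\item A point $x\in T$ is \emph{$D$-isolated} in $T$ if $x\notin\cl_D(T\setminus\{x\})$. Equivalently,
      some function of degree at most $D$ is $1$ at $x$ and $0$ on the rest of $T$.
\item The set $T$ is \emph{$(D,K)$-robust} if it has pairwise disjoint subsets $G_1,\ldots,G_K$ with
      $T\subseteq\cl_D(G_i)$ for all $i$.
\item A function $f:V\to\F_p$ is \emph{$D$-null} if $\sum_{x\in V}f(x)P(x)=0$ for all $P$ of degree at
      most $D$.
\end{enumerate}
\end{definition}

All three notions are invariant under translation. If $K\ge2$, then a $(D,K)$-robust set has no
$D$-isolated points. The $D$-null functions are exactly the linear dependencies between the evaluation
functionals, so
\begin{equation}\label{eq:null}
 x\in\cl_D(G)\setminus G\quad\Longrightarrow\quad
 \text{some $D$-null $f$ supported on $G\cup\{x\}$ has $f(x)=1$.}
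\end{equation}

\begin{lemma}\label{lem:core}
Let $D\ge0$ and let $K$ be a positive integer. Every $T\subseteq V$ has a $(D,K)$-robust subset
$T^\circ$, possibly empty, with $|T\setminus T^\circ|\le K\cdot M(D)$.
\end{lemma}
\begin{proof}
Let $T^\circ$ maximize $|X|-Kr_D(X)$ over all $X\subseteq T$. Comparing with any $X\subseteq T^\circ$
gives $|T^\circ\setminus X|\ge K(r_D(T^\circ)-r_D(X))$. So $T^\circ$ has $K$ disjoint bases, by Theorem
\ref{thm:matroid}(b). Comparing with $X=T$ gives $|T^\circ|\ge|T|-Kr_D(T)\geq |T|-K\cdot M(D)$.
\end{proof}

We call such a subset $T^\circ$ a \emph{$(D,K)$-core} of $T$.

\section{Raising the rank of a solution}\label{sec:increment}

We view $d=(d_1,\ldots,d_t)\in V^t$ as an $n\times t$ matrix with columns $d_j$. Its row space, a
subspace of $\F_q^t$ of dimension $\rank d$, is the \emph{type} of $d$. For $B\in\F_q^{u\times t}$, the
equations $\sum_jb_{ij}d_j=0$ $(i\in[u])$ are again abbreviated to $Bd=0$. They hold if and only if the
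type of $d$ is contained in $\ker B$.

For a subspace $C\subseteq\F_q^t$, let $U(C)$ be the union of the supports of its vectors. If $d$ has
type $C$, then $U(C)=\{j\mid d_j\ne0\}$. Call $I\subseteq[t]$ \emph{$C$-free} if no non-zero vector of
$C$ has its support inside $I$. Tameness enters our proofs only through the next lemma.

\begin{lemma}\label{lem:union}
Let $B\in\F_q^{u\times t}$ be $w$-tame, let $C$ be a proper subspace of $\ker B$, and let $U=U(C)$. Then
there are disjoint $C$-free sets $I,J\subseteq U$ with
\[ \tfrac12|I\cup J|+w([t]\setminus U)>u . \]
\end{lemma}
\begin{proof}
Let $B'$ be a matrix with kernel $C$, and let $r$ and $r'$ be the rank functions of the column matroids
of $B$ and $B'$. Then $r'\ge r$ and $r'([t])\ge u+1$, and the $C$-free sets are the independent sets for
$r'$. By Theorem \ref{thm:matroid}(a), there are $C$-free sets $I,J\subseteq U$ and a set $X\subseteq U$
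with $|I\cup J|=|U\setminus X|+2r'(X)$. We may take $I$ and $J$ disjoint. As all weights are at most
$\frac12$,
\[ \tfrac12|I\cup J|+w([t]\setminus U)\ \ge\ w([t]\setminus X)+r'(X). \]
If $X=[t]$, the right-hand side is at least $u+1$. If $X\ne[t]$ and $r(X)=u$, it exceeds $u$ because the
weights are positive. If $r(X)<u$, then the equations in the row space of $B$ that use no variable from
$X$ form a space of dimension $u-r(X)\geq1$. Hence $w([t]\setminus X)>u-r(X)\geq u-r'(X)$.
\end{proof}

The next lemma replaces the lower bound on the slice rank of a diagonal tensor. Note that it requires
no lower bound on $|E|$ beyond $E\ne\varnothing$.

\begin{lemma}\label{lem:nonvanishing}
Let $I,J\subseteq[t]$ be disjoint, and let $T_j\subseteq V$ be $(D_j,2t+1)$-robust for $j\in I\cup J$.
Let $E\subseteq\prod_{j\in I\cup J}T_j$ be non-empty, and suppose that both projections $E\to V^I$ and
$E\to V^J$ are injective. Then there are $D_j$-null functions $f_j$, supported on $T_j$, such that
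\[ \sum_{x\in E}\ \prod_{j\in I\cup J}f_j(x_j)\ne0 . \]
\end{lemma}
\begin{proof}
For each $j$, one of the $2t+1$ disjoint sets in the definition of robustness, say $G_j$, satisfies
$|\{x\in E\mid x_j\in G_j\}|\le|E|/(2t+1)$. Therefore the set
\[ E':=\{x\in E\mid x_j\notin G_j\text{ for all }j\in I\cup J\} \]
has more than $|E|/2$ elements. For $v\in T_j\setminus G_j$, use \eqref{eq:null} to choose a $D_j$-null
function $f_{j,v}$ supported on $G_j\cup\{v\}$ with $f_{j,v}(v)=1$. For $y\in E'$, define
$\phi_y,\psi_y\in\F_p^E$ by
\[ \phi_y(x)=\prod_{j\in I}f_{j,y_j}(x_j),\qquad \psi_y(x)=\prod_{j\in J}f_{j,y_j}(x_j). \]
If $x\in E'$, then $\phi_y(x)$ is $1$ when $x$ and $y$ agree on $I$, that is, when $x=y$, and is $0$
otherwise. So the vectors $\phi_y$ are linearly independent, and likewise the $\psi_y$. Two subspaces of
$\F_p^E$ of dimension greater than $|E|/2$ cannot be orthogonal to each other. Hence
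$\sum_{x\in E}\phi_y(x)\psi_{y'}(x)\ne0$ for some $y,y'\in E'$. Take $f_j=f_{j,y_j}$ for $j\in I$ and
$f_j=f_{j,y'_j}$ for $j\in J$.
\end{proof}

\begin{proposition}[Rank increment]\label{prop:increment}
Let $B\in\F_q^{u\times t}$, let $T_1,\ldots,T_t\subseteq V$, and let $d\in T_1\times\cdots\times T_t$
satisfy $Bd=0$. Let $C$ be the type of $d$, let $U=U(C)$, and let $I,J\subseteq U$ be disjoint and
$C$-free. Put $R=I\cup J\cup([t]\setminus U)$. Suppose that numbers $D_j\ge0$ $(j\in R)$ satisfy:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $T_j$ is $(D_j,2t+1)$-robust for all $j\in I\cup J$;
\item $0$ is not $D_j$-isolated in $T_j$, for all $j\in[t]\setminus U$;
\item $\sum_{j\in R}D_j\ge un+t^2$.
\end{enumerate}
Then there is $d'\in T_1\times\cdots\times T_t$ with $Bd'=0$ and $\rank d'>\rank d$.
\end{proposition}
\begin{proof}
Choose $\Lambda\subseteq[n]$ with $|\Lambda|\le t$ such that the rows of $d$ indexed by $\Lambda$ span
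$C$. Let $L$ be the set of $x\in V^t$ such that $Bx=0$, the rows of $x$ indexed by $\Lambda$ equal those
of $d$, and $x_j=d_j$ for all $j\notin R$. Put $E=L\cap(T_1\times\cdots\times T_t)$. Then $d\in E$, and
the type of every element of $E$ contains $C$. Suppose, for a contradiction, that all these types
equal $C$.

Then $x_j=0$ for all $x\in E$ and $j\notin U$. So the elements of $E$ differ only in the positions
$I\cup J$, and we may identify $E$ with a subset of $\prod_{j\in I\cup J}T_j$. If $x,x'\in E$ agree on
$I$, then each row of $x-x'$ is a vector of $C$ supported in $J$, and hence $x=x'$. The same holds with
$I$ and $J$ exchanged. Take the functions $f_j$ $(j\in I\cup J)$ from Lemma \ref{lem:nonvanishing}. For
$j\notin U$, use (ii) and \eqref{eq:null} to choose a $D_j$-null function $f_j$ supported on $T_j$ with
$f_j(0)=1$. Then
\begin{equation}\label{eq:sum}
 \sum_{x\in E}\ \prod_{j\in R}f_j(x_j)\ne0 .
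\end{equation}

The entries outside $R$ are fixed on $L$, so we may regard $L$ as a subset of $V^R$. It is defined by at
most $un+t^2$ scalar affine equations. By (iii), its indicator function $Q$ has degree at most
$\sum_{j\in R}D_j$. Since $f_j$ is supported on $T_j$, the sum in \eqref{eq:sum} equals
\[ \sum_{x\in V^R}Q(x)\prod_{j\in R}f_j(x_j). \]
Expand $Q$ into monomials $\prod_{j\in R}Q_j(x_j)$. Each of them has $\deg Q_j\le D_j$ for some
$j\in R$; note that $R\ne\varnothing$ by (iii). Its contribution then contains the factor
$\sum_{v\in V}Q_j(v)f_j(v)=0$. This contradicts \eqref{eq:sum}.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

For $S\subseteq V$, $a\in S$ and $\lambda\in\F_q$, write
\[ N_\lambda(a):=\{v\in V\mid a+v\in S,\ a+\lambda v\in S\}. \]
This set contains $0$. We first show that it usually satisfies condition (ii) of Proposition
\ref{prop:increment}.

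\begin{lemma}\label{lem:pinned}
Let $\lambda\in\F_q\setminus\{0,1\}$ and $0<\theta<\theta_p$. There is $\delta>0$ such that, for every
$S\subseteq\F_q^n$, the set
\[ Z:=\{a\in S\mid 0\text{ is $\theta n$-isolated in }N_\lambda(a)\} \]
has size $O(q^{(1-\delta)n})$.
\end{lemma}
\begin{proof}
Fix $\eta$ with $\theta<\eta<\theta_p$, and put $\rho=(1+\theta-\eta)/2<\frac12$. For each $a\in Z$,
choose a function $P_a$ of degree at most $\theta n$ with $P_a(0)=1$ that vanishes on
$N_\lambda(a)\setminus\{0\}$. For $f\in\F_p^Z$, define $F_f:V^2\to\F_p$ by
\[ F_f(a,v)=\begin{cases}f(a)P_a(v)&\text{if }a\in Z,\\0&\text{otherwise.}\end{cases} \]
The map $f\mapsto F_f$ is linear, and every monomial of $F_f$ has degree at most $\theta n$ in $v$.
Among the monomials with this property, $M(\eta n)M(\theta n)$ have degree at least $(1-\eta)n$ in $a$.
The functions $f$ for which none of the latter occurs in $F_f$ thus form a subspace of dimension at
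least $|Z|-M(\eta n)^2$. A subspace of dimension $e$ contains a vector with at least $e$ non-zero
entries, namely the sum of a basis in reduced echelon form. So we can choose $f$ with at least
$|Z|-M(\eta n)^2$ non-zero values such that
\[ \deg F_f\le(1-\eta)n+\theta n=2\rho n . \]

Since $\lambda\ne1$, the substitution $(y,z)=(a+v,a+\lambda v)$ is invertible. By Lemma \ref{lem:CLP},
$F_f$ has rank at most $2M(\rho n)$ as a matrix indexed by $y$ and $z$. Consider its submatrix with
$y,z\in Z$. If $y=z$, then $v=0$ and $a=y$, so the entry is $f(y)$. If $y\ne z$, then either
$a\notin Z$, or $a\in Z$ and $v\in N_\lambda(a)\setminus\{0\}$. In both cases the entry is $0$. The
submatrix is therefore diagonal with diagonal $f$, and we obtain
\[ |Z|\le M(\eta n)^2+2M(\rho n). \]
We have $\Gamma_q(\eta)^2<\Gamma_q(\theta_p)^2=q$ and $\Gamma_q(\rho)<q$, so the result follows from
\eqref{eq:monomials}.
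\end{proof}

For the rest of this section we are in Situation \ref{sit:star}. Set $\lambda_j=1$ for $j\notin H$, so
that $N_{\lambda_j}(a)=S-a$ for these $j$. A \emph{star in $S$} is a pair $(a,d)\in S\times V^t$ with
$Bd=0$ and $d_j\in N_{\lambda_j}(a)$ for all $j$. Its rank and type are those of $d$.

Stars in $S$ correspond to solutions of \starsys{} in $S$ via $x_0=a$, $x_j=a+d_j$ and
$y_j=a+\lambda_jd_j$. The affine hull of this solution has dimension $\rank d$. By rank--nullity, the
balanced equations it satisfies form a space of dimension $k-1-\rank d$. Hence the solution is generic
if and only if $\rank d=k-1-m=t-u$, which is the largest possible rank.

\begin{lemma}\label{lem:step}
There is $\delta\in(0,1]$ such that the following holds for $0\le r<t-u$. If $S\subseteq\F_q^n$ contains
no star of rank greater than $r$, then it contains $O(q^{(r+1-\delta)n})$ stars of rank $r$.
\end{lemma}
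\begin{proof}
As $\ker B$ has finitely many subspaces, it suffices to count the stars of one type
$C\subsetneq\ker B$ of dimension $r$. Take $U,I,J$ from Lemma \ref{lem:union}, and choose
$\sigma\in(0,1)$ such that $\sigma\bigl(\frac12|I\cup J|+w([t]\setminus U)\bigr)>u$. Put
\[ D_j=\sigma n/2\quad(j\in U),\qquad D_j=\sigma w_jn\quad(j\notin U). \]
We may assume that $n$ is large enough for condition (iii) of Proposition \ref{prop:increment} to hold.
For $a\in S$, let $T_j(a)$ be a $(D_j,2t+1)$-core of $N_{\lambda_j}(a)$ if $j\in U$, and let
$T_j(a)=N_{\lambda_j}(a)$ if $j\notin U$. Every star $(a,d)$ of type $C$ has one of the following
properties:
\begin{enumerate}[label=(\alph*)]
\item $d_j\notin T_j(a)$ for some $j\in U$;
\item $0$ is $D_j$-isolated in $N_{\lambda_j}(a)$ for some $j\notin U$.
\end{enumerate}
Indeed, otherwise Proposition \ref{prop:increment}, applied to the sets $T_j(a)$, gives a star $(a,d')$
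in $S$ of larger rank.

The tuples $d$ whose type is contained in $C$ form a vector space of size $q^{rn}$. For $j\in U$, the
linear map $d\mapsto d_j$ sends this space onto $V$. By Lemma \ref{lem:core}, the number of stars with
property (a) is therefore at most
\[ t\cdot q^n\cdot(2t+1)M(\sigma n/2)\cdot q^{(r-1)n}. \]

Property (b) depends only on the centre $a$. For $j\in H\setminus U$, Lemma \ref{lem:pinned} with
$\theta=\sigma\theta_p$ shows that it holds for $O(q^{(1-\delta')n})$ centres, for some $\delta'>0$. For
$j\notin H\cup U$, it says that $a$ is $(\sigma n/2)$-isolated in $S$. Such a point lies outside any
$(\sigma n/2,2)$-core of $S$, so there are at most $2M(\sigma n/2)$ of them. Each centre belongs to at
most $q^{rn}$ stars of type $C$. The lemma now follows from \eqref{eq:monomials}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For $0\le e\le t\le n$, let $g_e(n)=q^n\prod_{i=0}^{e-1}(q^n-q^i)$ be the number of affinely independent
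$(e+1)$-tuples in $\F_q^n$. Then $2^{-t}q^{(e+1)n}\le g_e(n)\le q^{(t+1)n}$. For $S\subseteq\F_q^n$,
define
\[ \tau_r(S):=\sum_{e=r}^{t-u}\frac{\text{number of stars of rank $e$ in $S$}}{g_e(n)} . \]
Exactly $g_e(n)$ pairs $(a,d)\in V\times V^t$ have a given type of dimension $e$. So $\tau_r(S)$ is at
most the number of subspaces of $\ker B$.

Let $r<t-u$ and $h\ge t$, and let $S'\subseteq\F_q^h$. If $\tau_{r+1}(S')=0$, then
$\tau_r(S')=O(q^{-\delta h})$ by Lemma \ref{lem:step}. Otherwise $q^{(t+1)h}\tau_{r+1}(S')\ge1$. Hence
there is a constant $\beta$, independent of $h$ and $S'$, such that
\begin{equation}\label{eq:recursion}
 \tau_r(S')\le\beta\bigl(q^{-\delta h}+q^{(t+1)h}\,\tau_{r+1}(S')\bigr).
\end{equation}

Now let $S\subseteq\F_q^n$ and $t\le h\le n$. Choose an injective affine map
$\varphi:\F_q^h\to\F_q^n$ uniformly at random, and put $S'=\varphi^{-1}(S)$. The stars of rank $e$ in
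$S'$ correspond to the stars of rank $e$ in $S$ whose affine hull lies in the image of $\varphi$. A fixed
$e$-dimensional affine subspace lies in this image with probability $g_e(h)/g_e(n)$. Thus $\tau_r(S')$
and $\tau_{r+1}(S')$ have expectations $\tau_r(S)$ and $\tau_{r+1}(S)$. It follows that
\eqref{eq:recursion} holds with $S$ in place of $S'$, for every $h$ with $t\le h\le n$.

Suppose that $S$ contains no generic solution, so that $\tau_{t-u}(S)=0$. We show by downward induction
on $r$ that $\tau_r(S)=O(q^{-\varepsilon_rn})$ for constants $\varepsilon_r\in(0,1]$, starting from
$\varepsilon_{t-u}=1$. Given $\varepsilon_{r+1}$, take $h=\lfloor\varepsilon_{r+1}n/(t+2)\rfloor$, which
is at least $t$ for large $n$. Then \eqref{eq:recursion} gives the claim with
$\varepsilon_r=\delta\varepsilon_{r+1}/(t+2)$. Finally, each $a\in S$ gives a star $(a,0)$ of rank $0$, so
\[ |S|/q^n\le\tau_0(S)=O(q^{-\varepsilon_0n}). \qedhere \]
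\end{proof}

\section{Proof of Theorem \ref{thm:B} and Theorem \ref{thm:C}}\label{sec:BC}

In this section $A\in\F_q^{m\times k}$ is tame, $m\geq1$, and $\Gamma=\Gamma_q(\frac m{2m+1})$. Here a
single cleaning step suffices for all ranks. Both theorems follow from the next proposition.

\begin{proposition}\label{prop:local}
There is a constant $\beta\geq1$ with the following property. For every $n$, one can assign to each
$S\subseteq\F_q^n$ a subset $S^\circ$ with $|S\setminus S^\circ|\le\beta\Gamma^n$ such that, for all
$S_1,\ldots,S_k\subseteq\F_q^n$ and all $x\in S_1^\circ\times\cdots\times S_k^\circ$, there is
$d\in(\F_q^n)^k$ with
\[ Ad=0,\qquad\rank d=k-m,\qquad x+d\in S_1\times\cdots\times S_k . \]
\end{proposition}
\begin{proof}
Put $D=\frac m{2m+1}n+k^2$, and let $S^\circ$ be a $(D,2k+1)$-core of $S$. The bound on
$|S\setminus S^\circ|$ follows from Lemma \ref{lem:core} and \eqref{eq:monomials}.

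The sets $T_j=S_j^\circ-x_j$ are $(D,2k+1)$-robust and contain $0$. Among all
$d\in T_1\times\cdots\times T_k$ with $Ad=0$, choose one of largest rank. Suppose that its type is a
proper subspace of $\ker A$. Lemma \ref{lem:union}, with all weights $\frac12$, gives $U,I,J$ such that
$R=I\cup J\cup([k]\setminus U)$ has at least $2m+1$ elements. Hence $|R|D\ge mn+k^2$. The sets $T_j$ have
no $D$-isolated points, so Proposition \ref{prop:increment} applies with all $D_j=D$. This contradicts
the choice of $d$. So $d$ has type $\ker A$, and its rank is $k-m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $|S|>\beta\Gamma^n$, then we can choose $a\in S^\circ$. Apply Proposition \ref{prop:local} with all
$S_j=S$ and $x=(a,\ldots,a)$. Since $A$ is balanced, $(a+d_1,\ldots,a+d_k)\in S^k$ is a solution of
\sys{}. Any balanced equation that it satisfies is also satisfied by $d$. The coefficient vector of such
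an equation is orthogonal to the type of $d$, which is $\ker A$, and so it lies in the row space of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Write $\Gamma=q^{1-c}$, so that $\kappa=(k-m)/c$. Let $\mathcal M$ be a maximal family of solutions of
$Ax=z$ in $S_1\times\cdots\times S_k$, any two of which differ in all $k$ positions. By maximality,
deleting from each $S_j$ the $j$-th entries of the members of $\mathcal M$ destroys every solution. It
therefore suffices to show that there are at least $\alpha\varepsilon^\kappa q^{(k-m)n}$ solutions when
$|\mathcal M|>\varepsilon q^n$.

Put $h=\lceil c^{-1}\log_q(2k\beta/\varepsilon)\rceil$, with $\beta$ from Proposition \ref{prop:local}.
We claim that there are at least $\frac12q^{(k-m)(n-h)}$ solutions. Since
$q^h\le q(2k\beta/\varepsilon)^{1/c}$, this proves the theorem with
$\alpha=\frac12q^{m-k}(2k\beta)^{-\kappa}$. If $h>n$, the claim holds because
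$\mathcal M\ne\varnothing$. So assume that $h\le n$.

Let $W\subseteq\F_q^n$ be a linear subspace of dimension $h$. Identify $W$ with $\F_q^h$, and identify
each coset $L$ of $W$ with $W$ by a translation. Proposition \ref{prop:local} then provides subsets
$(S_j\cap L)^\circ$. For fixed $j$, the number of points of $S_j$ outside all these subsets is at most
\[ q^{n-h}\beta\Gamma^h=\beta q^{-ch}q^n\le\frac{\varepsilon q^n}{2k}. \]
Each such point is the $j$-th entry of at most one member of $\mathcal M$. So at least half of the
$x\in\mathcal M$ satisfy $x_j\in(S_j\cap(x_j+W))^\circ$ for all $j$. Call these $x$ \emph{good for $W$}.
If $x$ is good for $W$, then by Proposition \ref{prop:local} there is $d\in W^k$ of rank $k-m$ such that
$x+d$ is a solution in $S_1\times\cdots\times S_k$.

By averaging, some $x\in\mathcal M$ is good for at least half of all subspaces $W$ of dimension $h$. A
fixed $d$ of rank $k-m$ lies in $W^k$ for at most a fraction $q^{(k-m)(h-n)}$ of these subspaces. Hence
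this $x$ gives rise to at least $\frac12q^{(k-m)(n-h)}$ different solutions $x+d$.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{Systems with at most \texorpdfstring{$2m$}{2m} variables}

\begin{proof}[Proof of Corollary \ref{cor:D}]
The system \eqref{eq:closed} is \starsys{} with $H=[t]$ and $B=(1\ \cdots\ 1)$. This matrix is $w$-tame
because $t\theta_p>1$. So the system is temperate, by Theorem \ref{thm:A}.

For the second assertion, take a non-trivial solution and put $d_j=x_j-x_0$. These vectors sum to zero
and span a space of dimension $r\ge1$. We must find $2r+1$ distinct non-zero vectors among the $d_j$ and
$\lambda_jd_j$. Consider the lines through the origin spanned by the non-zero $d_j$. There are at least
$r$ such lines, and each contains at least two of the vectors we are counting. If there are more than
$r$ lines, we are done.

Otherwise there are exactly $r$ lines, and they are linearly independent. The $d_j$ on each line then
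sum to zero, so each line contains non-zero $d_i$ and $d_j$ with $i\ne j$. The pairs
$\{d_i,\lambda_id_i\}$ and $\{d_j,\lambda_jd_j\}$ are different, because
$\lambda_i\notin\{\lambda_j,\lambda_j^{-1}\}$. So each line contributes at least three vectors, and
$3r\ge2r+1$.
\end{proof}

The set $\F_q\setminus\{0,1\}$ splits into $\lfloor(q-1)/2\rfloor$ classes $\{\lambda,\lambda^{-1}\}$. So
all hypotheses of Corollary \ref{cor:D} can be met as soon as $\lfloor(q-1)/2\rfloor>1/\theta_p$. By the
estimates for $\theta_p$ in the introduction, this holds for all large $q$, and for all powers
$q\geq27$ of $2$ or $3$. For example, over $\F_{27}$ and $\F_{32}$ we obtain such a system with $11$
equations in $21$ variables.

\begin{remark}\label{rem:new}
Assume all hypotheses of Corollary \ref{cor:D}. If a non-trivial solution has $k'$ distinct entries and
affine dimension $r$, then these entries satisfy $m'=k'-r-1$ independent balanced equations. The
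inequality $k'\ge2r+2$ says that $k'\le2m'$. So adding balanced equations to \eqref{eq:closed} and
merging the variables that become equal never leads to a system covered by Theorem \ref{thm:slice},
unless all variables are merged.

Likewise, a generic solution of \eqref{eq:closed} is not affinely equivalent to a subset of a product
$Z_1\times\cdots\times Z_l$, where each $Z_i$ is the point set of a generic solution of a tame system.
If it were, its projection to some $Z_i$ would be a non-trivial solution. This would give a subset of
$Z_i$ with $k'\le2m'$, contrary to tameness.
\end{remark}

\begin{example}
Let $K>1/\theta_p$ be an integer, and let $B=[B_1\mid\cdots\mid B_K]$, where the $B_i$ are arbitrary
invertible $u\times u$ matrices. Take $H=[Ku]$ and any $\lambda_j\notin\{0,1\}$. Any $u'$ independent
equations in the row space of $B$ use at least $u'$ variables from each block, so $B$ is $w$-tame.
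Theorem \ref{thm:A} gives a temperate system with $m=(K+1)u$ and $k=2Ku+1$. In characteristic $2$ or $3$
one can take $K=10$, whatever the size of the field. For odd $p$ and $\lambda_j=-1$, this is the star of
three-term progressions from \cite{MT}, with $u$ further equations imposed on the common differences.
\end{example}

\subsection{Tame systems}

\begin{example}
Consider an irreducible balanced system with $m\ge2$ and no zero columns, in which at most one class of
proportional columns is a singleton. These are the type (RC) systems of \cite{DG}. By
\cite[Proposition 2.3]{DG}, every non-zero implied equation uses at least two classes. Avoiding a given
class is one linear condition on an implied equation. So $m'$ independent implied equations use at least
$m'+1$ classes, and hence at least $2m'+1$ variables. All these systems are therefore tame. Theorem
\ref{thm:B} gives them the explicit base $\Gamma_q(\frac m{2m+1})$, without either of the extra
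conditions in Theorem \ref{thm:DG}, and Theorem \ref{thm:C} gives them a polynomial removal lemma.
\end{example}

\begin{example}
Suppose that $k\ge2m+1$ and that all $m\times m$ minors of $A$ are non-zero. Then $m'$ independent
implied equations use at least $k-m+m'\ge2m'+1$ variables, so $A$ is tame. For instance, fix five points
in $\F_q^2$, no three of them collinear. By Theorem \ref{thm:B}, a subset of $\F_q^n$ that contains no
image of these points under an injective affine map has size $O(\Gamma_q(\frac25)^n)$. Theorem
\ref{thm:slice} gives this bound only if the images under all non-constant affine maps are excluded.
\end{example}

\end{document}
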